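# A short proof of the Lärkäng–Wulcan theorems on Chern currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lärkäng and Wulcan represented the Chern classes of a coherent analytic sheaf by explicit currents on its support. They identified the first nontrivial current with a trace of the Andersson–Wulcan residue current, and with a multiple of the fundamental cycle. We give a short proof of these results for arbitrary generically exact complexes. Their main computation is replaced by one exact identity for the Atiyah cocycle. We also prove the generalized Poincaré–Lelong formula that they quote.

## 1. The theorem

Let $X$ be a connected complex manifold. Let
$$0\to E_N\xrightarrow{\varphi_N}\cdots\xrightarrow{\varphi_1}E_0\to0$$
be a complex of Hermitian holomorphic vector bundles that is pointwise exact outside an analytic set $Z$ with $\operatorname{codim}Z\ge p\ge1$. Let $D_k$ be a connection on $E_k$, not necessarily related to the metric. Let $\sigma_k:E_{k-1}\to E_k$ be the minimal (Moore–Penrose) inverse of $\varphi_k$. We write $E,\varphi,\sigma,D$ for the direct sums over $k$. With the sign conventions of §2, put
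$$D\varphi=[D,\varphi],\qquad c(E,D)=\prod_k c(E_k,D_k)^{(-1)^k}.$$

A *cut-off function* is a smooth function $\chi\ge 0$ on $[0,\infty)$ that equals $0$ near $0$ and $1$ near $\infty$. Let $F\not\equiv0$ be a holomorphic section of a Hermitian vector bundle that vanishes on $Z$. Put
$$\chi_\epsilon=\chi(|F|^2/\epsilon),\qquad D^\epsilon=D-\chi_\epsilon\,\sigma D\varphi .$$
The residue current of [AW07] is $R=\sum_{j\ge1}R_j$, where
$$R_j=\lim_{\epsilon\to0}\bar\partial\chi_\epsilon\wedge\sigma(\bar\partial\sigma)^{j-1}.$$
Its component from $E_k$ to $E_{k+j}$ is denoted $R^k_{k+j}$.

Finally, let
$$[E]_p=\sum_Y\sum_k(-1)^k\operatorname{mult}_Y\mathcal H_k(E)\;[Y],$$
where $Y$ runs over the irreducible components of $Z$ of codimension $p$. The geometric multiplicity $\operatorname{mult}_Y\mathcal H$ is the length of the localization $(\mathcal H_x)_{\mathfrak p}$, where $x\in Y$ is any smooth point of $Z$ and $\mathfrak p\subset\mathcal O_x$ is the ideal of $Y$.

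**Theorem** (Lärkäng–Wulcan). *Let $\ell_1,\dots,\ell_m\ge1$.*

**(A)** *The limit*
$$\lim_{\epsilon\to0}c_{\ell_1}(E,D^\epsilon)\wedge\dots\wedge c_{\ell_m}(E,D^\epsilon)\tag{1}$$
*exists and is independent of $\chi$ and $F$. It is a closed pseudomeromorphic current supported on $Z$, and it represents $c_{\ell_1}(E)\cdots c_{\ell_m}(E)$.*

*For the remaining parts, assume that the $D_k$ are $(1,0)$-connections.*

**(B)** *If $\ell_1+\dots+\ell_m\le p$, then (1) vanishes unless $m=1$ and $\ell_1=p$. In that case it equals*
$$c_p^{\rm Res}(E,D)=\frac{(-1)^{p-1}}{(2\pi i)^p\,p}\sum_{k=0}^{N-p}(-1)^k\operatorname{tr}\big(D\varphi_{k+1}\cdots D\varphi_{k+p}R^k_{k+p}\big).\tag{2}$$

**(C)** $c_p^{\rm Res}(E,D)=(-1)^{p-1}(p-1)!\,[E]_p$.

**(D)** *If $E$ is a resolution of a coherent sheaf $\mathcal F$, then only the term $k=0$ contributes to (2), and $[E]_p$ is the codimension $p$ part of the fundamental cycle of $\mathcal F$.*

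For a resolution, with $Z=\operatorname{supp}\mathcal F$, this gives Theorems 1.1, 1.4 and 1.5 of [LW22], including the case of non-pure codimension. For general complexes it gives Theorems 5.1 and 6.1 and Corollary 6.7 there.

### Previous proofs

The only proof of (B) that I know is the one in [LW22, §6]. It first expands the powers of the curvature of $D^\epsilon$ modulo a specially defined class of error terms (Lemma 6.5 there). It then converts the resulting traces into (2) by a nested induction involving a four-index family of correction terms (Lemma 6.6 there).

Part (C) is deduced in [LW22] by quoting the generalized Poincaré–Lelong formula of [LW18, LW21]. The proof in [LW21], which already simplifies [LW18], uses the comparison formula of [Lä19], prime filtrations, a reduction to Cohen–Macaulay modules, and a further induction on the number of homology sheaves. A cohomological version of that formula is due to Angéniol and Lejeune-Jalabert [ALJ89].

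Later work treats sheaves without a global resolution. The papers [KLW24] and [Ha24] globalize the construction of [LW22], and [We24] extends the Poincaré–Lelong formula to cohesive modules.

### What is new

The contribution is the proof, in two respects.

1. **Part (B) follows from one identity.** Let $a$ and $a_\epsilon$ be the Atiyah cocycles of $D$ and $D^\epsilon$, and let $U$ be the principal value current that accompanies $R$. For every $\epsilon>0$ and every $\ell\ge1$,
$$\operatorname{str}a_\epsilon^\ell=\operatorname{str}(a^\ell R)-\bar\partial\operatorname{str}(a_\epsilon^\ell U).$$
For $\ell\le p$ the last term tends to zero for degree reasons. This replaces both lemmas and the calculus of error terms. It also relates Chern currents to $R$ in all degrees $\ell>p$ (Proposition 3).

2. **Part (C) is proved by a single induction on length.** We allow $R$ to be computed from any contraction of the complex. Additivity then reduces to additivity of the trace on triangular matrices. No purity hypothesis is needed.

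The proof of (A) is a streamlined form of the original one, and (D) is a special case of [AW07, Theorem 3.1]. Both are proved below.

We assume no result from [LW18], [LW21] or [LW22]. The inputs are resolution of singularities, the three general facts on currents listed in §2, and textbook material.

## 2. Preliminaries

### Signs

We use the superalgebra conventions of [Qu85] and [LW22]. Call $k$ the *level* of $E_k$. An $r$-form with values in $\operatorname{Hom}(E_k,E_{k+j})$ has parity $r+j$, and odd endomorphisms anticommute with odd scalar forms. The bracket $[\,\cdot\,,\cdot\,]$ is the supercommutator.

The supertrace $\operatorname{str}=\sum_k(-1)^k\operatorname{tr}_{E_k}$ vanishes on supercommutators and on terms that change the level. With $\Theta=D^2$, put
$$\operatorname{ch}_\ell(D)=\frac1{\ell!}\operatorname{str}\Big(\frac{i}{2\pi}\Theta\Big)^\ell .$$
Since $\log\det=\operatorname{tr}\log$,
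$$c(E,D)=\exp\sum_{\ell\ge1}(-1)^{\ell-1}(\ell-1)!\operatorname{ch}_\ell(D).\tag{3}$$

The maps $\varphi\sigma$ and $\sigma\varphi$ are the orthogonal projections onto $\operatorname{im}\varphi$ and $(\ker\varphi)^\perp$. Hence $[\varphi,\sigma]=1$ on $X\setminus Z$. Also $\sigma^2=0$.

### Currents

A current is *pseudomeromorphic* if it is locally a finite sum of direct images, under holomorphic maps, of products of a test form with one-variable currents $1/t_j^{n_j}$ and $\bar\partial(1/t_j^{n_j})$ in distinct coordinates [AW18, Theorem 2.15].

Call a smooth form $\alpha$ on $X\setminus Z$ *tame* if, locally on $X$, there is a smooth proper modification $\pi$ such that $\pi^*\alpha$ is locally of the form $\omega/h$. Here $\omega$ is smooth, and $h$ is holomorphic with no zeros outside $\pi^{-1}Z$. This is the local version of "almost semi-meromorphic" in [AW18].

Any two modifications are dominated by a third. So tame forms constitute a bigraded algebra, which is stable under $\partial$ and $\bar\partial$ taken on $X\setminus Z$.

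We use the following standard facts.

**(P1)** Pseudomeromorphic currents are stable under $\partial$, $\bar\partial$, multiplication by smooth forms, and passage to bidegree components [AW18, §2]. They include the integration currents $[Y]$, since $[Y]$ is the direct image of $1$ from a desingularization of $Y$.

**(P2)** If $\alpha$ is tame, then $\operatorname{pv}\alpha:=\lim_{\epsilon\to0}\chi_\epsilon\alpha$ exists, is pseudomeromorphic, and is independent of $\chi$ and $F$. It is the direct image of a Herrera–Lieberman principal value. See [HL71] and [AW18, Lemma 2.6 and §4.1].

**(P3)** *Dimension principle.* A pseudomeromorphic current of bidegree $(*,q)$ that is supported on an analytic set of codimension greater than $q$ is zero [AW10, Corollary 2.4].

By dominated convergence, $\operatorname{pv}\alpha=\alpha$ on every open set to which $\alpha$ extends smoothly.

**Lemma 1** (cf. [AW07, §2]). *The entries of $\sigma_k$ are tame. They are smooth wherever $\varphi_k$ has its generic rank.*

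*Proof.* By exactness, $\varphi_k$ has constant rank $r$ on $X\setminus Z$. Put $g=\Lambda^r\varphi_k$. For a local holomorphic map $T:E_k\to E_{k-1}$, put $g_T=\frac{d}{dt}\big|_{t=0}\Lambda^r(\varphi_k+tT)$. Where $g\neq0$,
$$\operatorname{tr}(\sigma_kT)=\langle g_T,g\rangle/|g|^2 .$$
To see this at a point, take orthonormal bases in which $\varphi_k=\operatorname{diag}(S,0)$ with $S$ invertible. Both sides then equal $\operatorname{tr}(S^{-1}T_{11})$, where $T_{11}$ is the upper left block of $T$.

Every entry of $\sigma_k$ in holomorphic frames is such a trace, which gives the smoothness. After principalizing the ideal of $g$, we have locally $\pi^*g=hg'$, with $h$ a holomorphic function and $g'$ nowhere zero. The right-hand side pulls back to $\langle\pi^*g_T,g'\rangle/(h|g'|^2)$, so it is tame. ∎

**Lemma 2.** *Let $\delta$ be $d$ or $\bar\partial$. Let $\psi_\epsilon$ be a fixed polynomial in $\chi_\epsilon$ and $\delta\chi_\epsilon$ with tame coefficients, its constant term being read as a principal value. Then $\psi_\epsilon$ converges to a pseudomeromorphic current independent of $\chi$ and $F$. On $X\setminus Z$ the limit is obtained by substituting $\chi_\epsilon=1$ and $\delta\chi_\epsilon=0$.*

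*Proof.* Since $\delta\chi_\epsilon\wedge\delta\chi_\epsilon=0$, each nonconstant term has the form $\chi_\epsilon^j\alpha$ or
$$\delta(\chi_\epsilon^j)\wedge\alpha=\delta(\chi_\epsilon^j\alpha)-\chi_\epsilon^j\delta\alpha,$$
with $j\ge1$ and $\alpha$ tame. Now $\chi^j$ is again a cut-off function. By (P2), these terms tend to $\operatorname{pv}\alpha$ and $\delta\operatorname{pv}\alpha-\operatorname{pv}\delta\alpha$ respectively. On $X\setminus Z$ these limits are $\alpha$ and $0$. ∎

In particular, $R_j$ exists and is a pseudomeromorphic $(0,j)$-current supported on $Z$. By (P3),
$$R_j=0\quad\text{for }j<p.\tag{4}$$

## 3. Existence: proof of (A)

Put $\tau=\sigma D\varphi$, which is tame. The curvature of $D^\epsilon=D-\chi_\epsilon\tau$ is
$$\Theta-d\chi_\epsilon\wedge\tau-\chi_\epsilon[D,\tau]+\chi_\epsilon^2\tau^2 .$$
By Lemma 2, the limit (1) exists, is pseudomeromorphic, and is independent of $\chi$ and $F$. On $X\setminus Z$ it equals the corresponding product of Chern forms of the connection $\widetilde D=D-\tau$.

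From $\varphi^2=0$ we get $[\varphi,D\varphi]=0$. Hence $[\varphi,\tau]=[\varphi,\sigma]D\varphi=D\varphi$, that is,
$$\widetilde D\varphi=0.\tag{5}$$
In the language of Baum and Bott [BB72], $\widetilde D$ is compatible with the complex. Its curvature $\widetilde\Theta$ therefore commutes with $\varphi$, and
$$\operatorname{str}\widetilde\Theta^\ell=\operatorname{str}\big([\varphi,\sigma]\widetilde\Theta^\ell\big)=\operatorname{str}[\varphi,\sigma\widetilde\Theta^\ell]=0 .$$
By (3), $c(E,\widetilde D)=1$. So (1) is supported on $Z$.

The forms in (1) are closed, and they all represent $c_{\ell_1}(E)\cdots c_{\ell_m}(E)$. The limit is thus closed and has the same values as these forms on closed test forms. By Poincaré duality it represents the same class. ∎

The same argument applies to products of the forms $\operatorname{ch}_\ell(D^\epsilon)$ with $\ell\geq1$.

## 4. The residue formula: proof of (B)

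From now on $D=D'+\bar\partial$ is a $(1,0)$-connection. Then $\tau$ has type $(1,0)$, so $D^\epsilon$ and $\widetilde D$ are also $(1,0)$-connections.

On $\operatorname{End}E$-valued forms and currents put $\nabla\alpha=[\varphi-\bar\partial,\alpha]$. Since $(\varphi-\bar\partial)^2=0$, this is an odd derivation with $\nabla^2=0$. Moreover,
$$\operatorname{str}\nabla\alpha=-\bar\partial\operatorname{str}\alpha.\tag{6}$$

Say that a term of bidegree $(*,q)$ that raises the level by $j$ has *weight* $q-j$. Weights add under products, and $\nabla$ raises the weight by one. The supertrace of a term of weight $q$ has bidegree $(*,q)$.

**The contraction.** Following [AW07], note that $\nabla\sigma=1-\bar\partial\sigma$ on $X\setminus Z$, and put
$$u=\sigma(\nabla\sigma)^{-1}=\sum_{j\ge1}\sigma(\bar\partial\sigma)^{j-1},\qquad U=\operatorname{pv}u .$$
The form $u$ is tame, has weight $-1$, *strictly raises the level*, and satisfies $\nabla u=1$. Letting $\epsilon\to0$ in $\nabla(\chi_\epsilon u)=\chi_\epsilon-\bar\partial\chi_\epsilon\wedge u$ gives
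$$\nabla U=1-R.\tag{7}$$

**The Atiyah cocycle.** Put
$$a=[\varphi-\bar\partial,D']=D\varphi-\Theta^{1,1}.$$
This is the usual Dolbeault representative of the Atiyah class of the complex (cf. [At57, ALJ89]). It is a smooth even form of weight $1$. It satisfies $\nabla a=0$ because $(\varphi-\bar\partial)^2=0$.

The curvature $\Theta$ has no $(0,2)$-part, and $D\varphi$ lowers the level. Hence the $(\ell,\ell)$-part of $\operatorname{ch}_\ell(D)$ is
$$\frac{\operatorname{str}(-\Theta^{1,1})^\ell}{(2\pi i)^\ell\,\ell!}=\frac{\operatorname{str}a^\ell}{(2\pi i)^\ell\,\ell!},\tag{8}$$
and its other components have bidegree $(*,q)$ with $q<\ell$.

Let $\ell=\ell_1+\dots+\ell_m$ and put
$$b=a^{\ell_1}\operatorname{str}(a^{\ell_2})\cdots\operatorname{str}(a^{\ell_m}).$$
For $m=1$ this is just $a^\ell$. The form $b$ is even, has weight $\ell$, and is $\nabla$-closed by (6). Define $a_\epsilon,b_\epsilon$ from $D^\epsilon$, and $\tilde a,\tilde b$ from $\widetilde D$, in the same way.

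**Proposition 3.** *For arbitrary $\ell_1,\dots,\ell_m\ge1$, there is a pseudomeromorphic $(\ell,\ell-1)$-current $W$ supported on $Z$ such that*
$$\lim_{\epsilon\to0}\operatorname{str}b_\epsilon=\operatorname{str}(bR)-\bar\partial W .$$

*Proof.* The form $b_\epsilon$ is smooth on $X$ and equals $b$ near $Z$, so $b_\epsilon R=bR$. By (7), $\nabla(b_\epsilon U)=b_\epsilon-bR$. Taking supertraces gives
$$\operatorname{str}b_\epsilon=\operatorname{str}(bR)-\bar\partial\operatorname{str}(b_\epsilon U).$$

We have $a_\epsilon=a-\chi_\epsilon\nabla\tau+\bar\partial\chi_\epsilon\wedge\tau$, so Lemma 2 applies to the $(\ell,\ell-1)$-currents $\operatorname{str}(b_\epsilon U)$. They converge to a pseudomeromorphic current $W$, which equals $\operatorname{str}(\tilde b u)$ on $X\setminus Z$.

By (5), $\tilde a=-\widetilde\Theta^{1,1}$, so $\tilde b$ preserves the level. But $u$ strictly raises it. Therefore $\operatorname{str}(\tilde bu)=0$. ∎

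*Proof of (B).* Let $\ell\le p$. Then $W=0$ by (P3). The limit of $\operatorname{ch}_{\ell_1}(D^\epsilon)\wedge\dots\wedge\operatorname{ch}_{\ell_m}(D^\epsilon)$ is pseudomeromorphic and supported on $Z$ by §3. So (P3) also kills its components of bidegree $(*,q)$ with $q<\ell$. Now (8) and Proposition 3 give
$$\lim_{\epsilon\to0}\operatorname{ch}_{\ell_1}(D^\epsilon)\wedge\dots\wedge\operatorname{ch}_{\ell_m}(D^\epsilon)=\frac{\operatorname{str}(bR)}{(2\pi i)^\ell\,\ell_1!\cdots\ell_m!}.$$

By (4), $R$ raises the level by at least $p$, whereas $b$ lowers it by at most $\ell_1$. So the right-hand side vanishes unless $\ell_1=p$, which forces $m=1$. In that case it equals
$$\mu(E):=\frac{\operatorname{str}(a^pR)}{(2\pi i)^p\,p!}=\frac{\operatorname{str}\big((D\varphi)^pR_p\big)}{(2\pi i)^p\,p!}.\tag{9}$$

By (3), $c_j$ is $(-1)^{j-1}(j-1)!\operatorname{ch}_j$ plus a linear combination of products of two or more Chern character forms. The vanishing statements follow, and
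$$c_p^{\rm Res}(E,D)=(-1)^{p-1}(p-1)!\,\mu(E).$$
This is (2). ∎

## 5. The fundamental cycle: proof of (C)

We must prove the generalized Poincaré–Lelong formula $\mu(E)=[E]_p$. As in [LW21], we reduce to a Koszul complex by means of mapping cones.

### Step 1. Independence of choices

A *contraction* is a tame $\operatorname{End}E$-valued $(0,*)$-form $v$ of weight $-1$ with $\nabla v=1$ on $X\setminus Z$. Put $R(v)=1-\nabla\operatorname{pv}v$. This is a $\nabla$-closed pseudomeromorphic current of weight $0$ supported on $Z$, and $R(u)=R$.

*The current $\operatorname{str}(a^pR(v))$ depends neither on $v$ nor on the $(1,0)$-connection $D$.*

By (6) and (P3), $\operatorname{str}\nabla M=0$ whenever $M$ is pseudomeromorphic, has weight $p-1$, and is supported on $Z$. It therefore suffices to show that each change of choice alters $a^pR(v)$ by such a term $\nabla M$.

Let $v_1$ be another contraction. Then $\nabla(vv_1)=v_1-v$, the identity that also underlies [Lä19]. So
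$$L=\operatorname{pv}v_1-\operatorname{pv}v-\nabla\operatorname{pv}(vv_1)$$
is supported on $Z$. It has weight $-1$, and $a^p(R(v)-R(v_1))=\nabla(a^pL)$.

Let $D+\theta$ be another $(1,0)$-connection, with cocycle $a_1$. Then $\theta$ has weight $0$ and $a_1-a=\nabla\theta$. Hence
$$(a_1^p-a^p)R(v)=\nabla\sum_{j=0}^{p-1}a_1^j\,\theta\,a^{p-1-j}R(v).$$
This proves the claim.

### Step 2. Additivity

*Let $A$ and $B$ be complexes that are exact outside $Z$. Let $C=A\oplus B$ be a complex with differential $\begin{pmatrix}\varphi_A&f\\0&\varphi_B\end{pmatrix}$. Then $\mu(C)=\mu(A)+\mu(B)$.*

Let $w=u_A\oplus u_B$. On $C$ we have $\nabla w=1+n$, where $n$ is strictly block upper triangular. Thus $n^2=0$ and $\nabla n=\nabla^2w=0$, so $v=w(1-n)$ is a contraction of $C$.

By Step 1 we may compute $\mu(C)$ with $v$ and the direct sum connection. Then $a$ and $R(v)$ are block upper triangular, and their diagonal blocks are the corresponding objects for $A$ and $B$. Taking the supertrace proves the claim.

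### Step 3. The Koszul complex

Suppose that $Z=\{z=0\}$, where $z=(z_1,\dots,z_p)$ is part of a coordinate system. Let $K=\Lambda(e_1,\dots,e_p)$ be the Koszul complex, with $\varphi_K(e_j)=z_j$. *Then $\mu(K)=[Z]$.*

Use the trivial metric and connection. The $K$-valued forms constitute a supercommutative algebra. On it, $\sigma$ is multiplication by $\sum\bar z_je_j/|z|^2$. The operator $D\varphi_K$ is the even derivation that kills scalar forms and sends $e_j$ to $dz_j$.

On $K_p$-valued forms, $(D\varphi_K)^p/p!$ is therefore the substitution $e_j\mapsto dz_j$. This substitution turns $\sum\bar z_je_j/|z|^2$ into $\eta=\partial\log|z|^2$. Only $K_0$ contributes to the supertrace in (9), so
$$(2\pi i)^p\mu(K)=\lim_{\epsilon\to0}\bar\partial\chi_\epsilon\wedge\kappa,\qquad \kappa=\eta\wedge(\bar\partial\eta)^{p-1}.$$

The form $\kappa$ is the Bochner–Martinelli kernel. It is locally integrable and satisfies $\bar\partial\kappa=(2\pi i)^p[Z]$; see [GH78, Ch. 3, §1]. Thus $\bar\partial\chi_\epsilon\wedge\kappa=\bar\partial(\chi_\epsilon\kappa)\to(2\pi i)^p[Z]$, as claimed.

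Let $K(s)$ denote $K$ with all levels raised by $s$ and the same differential. This shift only multiplies the supertrace by $(-1)^s$, so $\mu(K(s))=(-1)^s[Z]$.

### Step 4. Induction on length

The difference $\mu(E)-[E]_p$ is a pseudomeromorphic $(p,p)$-current supported on $Z$. By (P3), it suffices to show that it vanishes near each point $x$ at which $Z$ is smooth of codimension $p$.

Near such a point, write $Z=\{z=0\}$ as in Step 3. Put $\mathcal O=\mathcal O_x$ and $\mathfrak p=(z_1,\dots,z_p)$. Let $E$ be any germ at $x$ of a complex that is exact outside $Z$. By the Nullstellensatz, the $\mathcal O_{\mathfrak p}$-modules $H_j(E_{\mathfrak p})$ have finite lengths $\lambda_j$. We prove by induction on $\sum_j\lambda_j$ that, near $x$,
$$\mu(E)=\nu(E)[Z],\qquad\text{where }\ \nu(E)=\sum_j(-1)^j\lambda_j .$$

Suppose first that all $\lambda_j$ vanish. Then some $h\notin\mathfrak p$ annihilates the homology of $E$. So $E$ is exact, and $u$ is smooth, outside $Z\cap\{h=0\}$. This set has codimension greater than $p$ and contains the support of $R$. Hence $\mu(E)=0$ by (P3).

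Otherwise let $k$ be the largest index with $\lambda_k\ne0$. Choose a cycle $\xi\in(E_k)_{\mathfrak p}$ whose class generates a simple submodule of $H_k(E_{\mathfrak p})$. We construct maps $f_j:(K_j)_{\mathfrak p}\to(E_{k+j})_{\mathfrak p}$ successively, with
$$f_0(1)=\xi,\qquad \varphi f_j=-f_{j-1}\varphi_K\quad(j\ge1).$$
Since $K_j$ is free, $f_j$ exists provided that $f_{j-1}\varphi_K$ takes values in boundaries. For $j=1$ this holds because $\mathfrak p$ kills the class of $\xi$. For $j\ge2$ the values are cycles of level $k+j-1>k$, so they are boundaries by the choice of $k$.

Multiply $\xi$ and all the $f_j$ by a common denominator, which is a unit of $\mathcal O_{\mathfrak p}$. Then $f=\bigoplus f_j$ is defined over $\mathcal O$, and
$$C=E\oplus K(k+1),\qquad\text{with differential }\begin{pmatrix}\varphi&f\\0&\varphi_K\end{pmatrix},$$
is a complex near $x$ that is exact outside $Z$.

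The only homology of $K(k+1)_{\mathfrak p}$ is the residue field of $\mathcal O_{\mathfrak p}$, at level $k+1$. In the long exact sequence of
$$0\to E_{\mathfrak p}\to C_{\mathfrak p}\to K(k+1)_{\mathfrak p}\to0,$$
the connecting map sends $1$ to the class of $\xi$, and so is injective. Passing from $E$ to $C$ therefore lowers $\lambda_k$ by one and leaves the other lengths unchanged.

By Steps 2 and 3 and the induction hypothesis,
$$\mu(E)=\mu(C)-\mu(K(k+1))=\big(\nu(E)-(-1)^k\big)[Z]+(-1)^k[Z]=\nu(E)[Z].$$
This proves (C). ∎

## 6. Resolutions: proof of (D)

Let $E$ be a resolution of $\mathcal F$. The assertion about $[E]_p$ is immediate from the definition. It remains to show that $R^k_{k+p}=0$ for $k\ge1$.

By the Buchsbaum–Eisenbud criterion [Ei95, Theorem 20.9], $\varphi_{k+p}$ has its generic rank outside an analytic set $S$ of codimension at least $k+p>p$. By Lemma 1, $\sigma_{k+p}$ is smooth outside $S$.

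If $p=1$, then $R^k_{k+1}=\lim\bar\partial\chi_\epsilon\wedge\sigma_{k+1}=0$ outside $S$, because $\bar\partial\chi_\epsilon\to0$ as currents. If $p\ge2$, use $\sigma\,\bar\partial\sigma=\bar\partial\sigma\,\sigma$, which follows from $\sigma^2=0$. Together with (4), it gives
$$R^k_{k+p}=\bar\partial\sigma_{k+p}\,R^k_{k+p-1}=0\quad\text{outside }S.$$
In both cases $R^k_{k+p}$ is supported on $S$, so it vanishes by (P3). ∎
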